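\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Resonances and survival of macroscopic quantum self-trapping in coupled one dimensional Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In two weakly coupled one dimensional Bose gases, macroscopic quantum self-trapping (MQST) can be destabilized by the creation of pairs with opposite momenta. The existing theory has two resonances. It predicts that short wires are stable and that in resonant wires MQST decays on the tunneling time $1/J$. We go beyond it in two directions. First, we find all resonances at weak tunneling. They form three infinite families, and we show that every member is unstable and give its growth rate. As a consequence, arbitrarily short wires can be unstable. Second, we bound the nonlinear Gross-Pitaevskii dynamics with all modes retained. At any fixed length and small $\lambda=J/\mu$, where $\mu$ is the chemical potential, the transferred fraction of atoms stays essentially of order $\lambda$ or less for times almost $\lambda^{-1/2}$ longer than $1/J$. For all but countably many lengths the lifetime exceeds every power of $1/\lambda$, if the initial noise is of order $\lambda$. We also derive the Hamiltonian that governs the saturation of the main instability.
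\end{abstract}

\maketitle

\section{Introduction}

A condensate placed in one of two coupled wells stays there if its interaction energy is too large to be absorbed by the tunneling term. This is macroscopic quantum self-trapping (MQST)~\cite{raghavan,albiez}. When the wells are elongated into wires, the excess energy can go into motion along them. One then has to ask which modes can take up this energy, and how much of it they take.

Hipolito and Polkovnikov~\cite{hp} studied this problem using a quadratic Hamiltonian truncated at first order in $\lambda=J/\mu$, the ratio of the tunneling to the chemical potential. They found an instability at momentum $q_c=1/(\sqrt2\xi)$, where $\xi$ is the healing length, and a weaker one at $2q_c$. They concluded that MQST is stable for lengths below about $2\pi/q_c$, and that it decays in a time of order $1/J$ near multiples of this length. The nonlinear stage was studied by truncated Wigner (TWA) simulations. These showed thermalization in a long wire, but saturation and a persistent imbalance in the shortest resonant wire.

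Related instabilities are known for Josephson oscillations~\cite{bouchoule} and for driven spinor condensates~\cite{bdd}. Nicolau \emph{et al.}~\cite{nicolau} mapped the stability of MQST in two rings numerically, and solved a few-mode model for the decay of the balanced antisymmetric state. Batini \emph{et al.}~\cite{batini} found both pair-creation and parametric bands for the $\pi$-trapped state and followed them with TWA. Bardin \emph{et al.}~\cite{bardin} analyzed the eventual loss of MQST in the quantum two-mode model. To our knowledge, neither the full set of unstable regions of MQST in wires nor a bound on its nonlinear decay has been obtained. We supply both.

The Hamiltonian is ($\hbar=1$)
\begin{align}
H={}&\sum_{i=1}^2\int_0^L\!dx\left(\frac{\partial_x\Psi_i^\dag\partial_x\Psi_i}{2m}+\frac g2\Psi_i^{\dag2}\Psi_i^2\right)\nonumber\\
&-J\int_0^L\!dx\,(\Psi_1^\dag\Psi_2+\Psi_2^\dag\Psi_1),
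\end{align}
with periodic boundary conditions. All $N$ atoms start in wire 1. We put $\mu=gN/L$ and $\tau=\mu t$, measure lengths in units of $\xi=1/\sqrt{m\mu}$, and write $\ell=L/\xi$. The Gross-Pitaevskii equations are
\begin{equation}
i\partial_\tau\psi_i=-\tfrac12\partial_x^2\psi_i+|\psi_i|^2\psi_i-\lambda\psi_{3-i},
\label{gp}
\end{equation}
with $\langle|\psi_1|^2+|\psi_2|^2\rangle=1$, where brackets denote the spatial average. The transferred fraction is $f=\langle|\psi_2|^2\rangle$. A mode of momentum $q$ has kinetic energy $T=q^2/2$ and Bogoliubov frequency $\omega=\sqrt{T(T+2)}$. A subscript $k$ refers to $q_k=2\pi k/\ell$.

For a field with mode amplitudes $z_k$ we use the energy norm $\|z\|^2=\sum_k(1+T_k)|z_k|^2$. The size of the initial perturbation is
\begin{equation}
d=\lambda+\|\psi_1(0)-1\|+\|\psi_2(0)\|,
\end{equation}
up to a global phase. In TWA with a fixed cutoff, a typical trajectory has $d^2=O(\lambda^2+1/N)$.

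Our results are the following.

(I) At small $\lambda$, each of the infinitely many resonances in Table~\ref{tab} opens an unstable region, and any other fixed $T>0$ is stable. For every $0<\lambda<1/4$, with at most countably many exceptions, there are arbitrarily short unstable wires.

(II) Suppose that $\pi^2/\ell^2$ is transcendental, which excludes only countably many lengths. For each integer $r\ge1$ there is a constant $C$ such that, for small enough $d$,
\begin{equation}
f(\tau)\le Cd^2\quad\text{for}\quad 0\le\tau\le d^{-r}.
\label{generic}
\end{equation}

(III) Fix $M>0$, $0<\eta<1/2$, and a range $0<\ell_a\le\ell\le\ell_b$, which may include resonant lengths. There is a constant $C$ such that, for small enough $\lambda$ and $d^2\le M\lambda$,
\begin{equation}
f(\tau)\le C\lambda(1+\lambda\tau)^\eta\quad\text{for}\quad 0\le\tau\le\lambda^{-3/2+\eta}.
\label{main}
\end{equation}

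Result (I) concerns the linearized equations, which are the same for classical and quantum fluctuations. Results (II) and (III) hold for every solution of Eq.~(\ref{gp}) with the stated $d$. The time $1/J$ corresponds to $\tau=1/\lambda$, so Eq.~(\ref{main}) says that at weak tunneling the instability saturates without destroying MQST.

Section~\ref{sec:lin} derives (I). Section~\ref{sec:nonlin} derives (II), the effective Hamiltonian for the saturation, and (III). Section~\ref{sec:disc} discusses the results and their limits.

\section{Effective Model}\label{sec:lin}

\subsection{Zero momentum modes}

For $\lambda<1/4$ the uniform solution has densities $\rho_{1,2}=(1\pm n)/2$, with $n=\mathrm{dn}(\tau/2,4\lambda)$~\cite{raghavan,hp}. The standard Fourier series of this function is
\begin{equation}
n=\Omega\left(1+4\sum_{m\ge1}\frac{\mathsf q^m\cos m\vartheta}{1+\mathsf q^{2m}}\right),\quad\vartheta=\Omega\tau.
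\end{equation}
Here $\Omega=\pi/[2\mathbf K(4\lambda)]=1+O(\lambda^2)$, and $\mathsf q=\lambda^2+O(\lambda^4)$ is the elliptic nome.

Energy conservation gives $2\lambda\,\mathrm{Re}\,\psi_1^*\psi_2=-\rho_1\rho_2$, so the phase of $\psi_1$ decreases at the rate $(3+n)/4$. Hence $\psi_i=e^{-i\nu\tau}\Phi_i(\vartheta)$, with $\nu=(3+\Omega)/4$ and periodic functions
\begin{align}
\Phi_1&=\sqrt{\rho_1}\exp\left[-\frac i4\int_0^\tau(n-\Omega)\,d\tau'\right],\nonumber\\
\lambda\Phi_2&=(\rho_1-\nu-i\partial_\tau)\Phi_1 .
\end{align}

The high harmonics of $\Phi_i$ are small, but they drive resonances of their own. To keep the leading part of all of them, we continue to complex $\vartheta$ and let $\lambda\to0$ with $\zeta=\lambda^2e^{i\vartheta}$ on the circle $|\zeta|=1/2$. The formulas above, together with $\Phi_2^*=\rho_2/\Phi_2$, give
\begin{gather}
\rho_1\to\rho\equiv\frac1{1-\zeta},\qquad\Phi_1\to1,\qquad\Phi_1^*\to\rho,\nonumber\\
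\lambda\Phi_2\to\rho-1,\qquad\Phi_2^*/\lambda\to-1.
\label{limit}
\end{gather}
Starred functions are continued analytically from real $\vartheta$.

\subsection{Nonzero momentum modes}

Add $e^{-i\nu\tau}(u_ie^{iqx}+v_i^*e^{-iqx})$ to $\psi_i$ and write $\hat\sigma=-i\partial_\vartheta$. To linear order,
\begin{align}
(T+2\rho_i-\nu+\Omega\hat\sigma)u_i+\Phi_i^2v_i-\lambda u_{3-i}&=0,\nonumber\\
(T+2\rho_i-\nu-\Omega\hat\sigma)v_i+\Phi_i^{*2}u_i-\lambda v_{3-i}&=0.
\label{bdg}
\end{align}
The left sides define a Hermitian operator $\mathcal D$. A Floquet solution is a sum of harmonics $e^{i\sigma\vartheta}$ whose exponents $\sigma$ differ by integers. The mode is unstable if an exponent is not real.

Define
\begin{equation}
\varepsilon=\tanh\beta=T+1-\omega=\frac1{T+1+\omega}.
\end{equation}
At $\lambda=0$ there are two solutions with norm $\sum_i(|u_i|^2-|v_i|^2)=1$. They are $(u_1,v_1)=(\cosh\beta,-\sinh\beta)$ with $\sigma=-\omega$, and $u_2=1$ with $\sigma=1-T$. The two with norm $-1$ are $(u_1,v_1)=(\sinh\beta,-\cosh\beta)$ with $\sigma=\omega$, and $v_2=1$ with $\sigma=T-1$.

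Nonreal exponents occur in conjugate pairs, so they can appear at small $\lambda$ only where two of these exponents differ by an integer. Those of equal norm differ by $2-\varepsilon$, which is never an integer. What remains is that $T+\omega$, $2\omega$ or $2T$ is an integer. These cases are listed in Table~\ref{tab}. No two of them coincide, because $0<\omega-T<1$ and $(2T+2)^2-(2\omega)^2=4$.

\begin{table*}
\caption{All resonances of the self-trapped state. The maximum growth rate of the amplitude in each unstable region is $\mu\kappa\lambda^p[1+o(1)]$. Reference~\cite{hp} contains the $j=0$ members of the first and third rows.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllll}
Pair created in & Condition & $T$ & $p$ & First values of $\kappa$\\ \hline
both wires & $T+\omega=1+j$, $j\ge0$ & $(j+1)^2/(2j+4)$ & $2j+1$ & $1/\sqrt3$, $2\sqrt2/5$, $54/(11\sqrt{15})$\\
full wire & $2\omega=j$, $j\ge1$ & $\sqrt{1+j^2/4}-1$ & $2j$ & $3-\sqrt5$, $8\sqrt2-10$\\
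empty wire & $2T=2+j$, $j\ge0$ & $1+j/2$ & $2j+2$ & $4/3$, $126/25$\\
empty wire & $2T=1$ & $1/2$ & $2$ & $2$
\end{tabular}
\end{ruledtabular}
\end{table*}

Near a resonance let $e_\pm$ be the two degenerate states, with norms $\pm1$. On the remaining harmonics $\mathcal D$ is invertible, and convergent perturbation theory eliminates them. This leaves a $2\times2$ matrix $D$ that is analytic in $\sigma,T,\lambda$ and Hermitian for real arguments.

The diagonal elements are $\pm(\sigma-\sigma_\pm)[1+O(\lambda^2)]$. Here $\sigma_\pm$ are real, and equal the unperturbed exponents modulo integers up to $O(\lambda^2)$. If $|D_{-+}|\simeq\kappa\lambda^p$, the condition $\det D=0$ gives
\begin{equation}
|\mathrm{Im}\,\sigma|\simeq\sqrt{\kappa^2\lambda^{2p}-(\sigma_+-\sigma_-)^2/4}.
\label{rate}
\end{equation}
The mismatch $\sigma_+-\sigma_-$ crosses zero with nonzero slope as $T$ varies. There is therefore an unstable region of width of order $\lambda^p$, provided that $\kappa\ne0$.

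To find $p$ and $\kappa$, give the harmonic $\sigma$ a weight $w=2\sigma$ in $u_1$ and $v_1$, $w=2\sigma-1$ in $u_2$, and $w=2\sigma+1$ in $v_2$. Factor $\lambda^w$ out of each amplitude. By Eq.~(\ref{limit}), Eq.~(\ref{bdg}) then has the finite limit
\begin{subequations}\label{lim}
\begin{align}
(T+n+\hat\sigma)u_1+v_1-u_2&=0,\label{la}\\
(T+n-\hat\sigma)v_1+\rho^2u_1&=0,\label{lb}\\
(T-n+\hat\sigma)u_2+(\rho-1)^2v_2&=0,\label{lc}\\
(T-n-\hat\sigma)v_2+u_2-v_1&=0,\label{ld}
\end{align}
\end{subequations}
where now $n=2\rho-1$ and $\hat\sigma=\zeta\partial_\zeta$.

Because this limit exists, a matrix element of $\mathcal D$ from weight $w$ to weight $w'$ is $O(\lambda^{w'-w})$. By Hermiticity it is then $O(\lambda^{|w'-w|})$. Each term in $D_{-+}$ is a chain of such elements, so $p$ is the weight of $e_-$ minus that of $e_+$. Only chains of increasing weight contribute to $\kappa$. Their sum is found by starting from $e_+$, solving Eq.~(\ref{lim}) weight by weight, and projecting the final residual on $e_-$. This power counting is familiar from Hill's equation~\cite{levy}, and the limit is analogous to Gasymov's one-sided potentials~\cite{gasymov}.

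The case $T=1/2$ is special, since the two weights are equal. There the only term of order $\lambda^2$ in $D_{-+}$ is the first harmonic of $\Phi_2^2\simeq\lambda^2(e^{i\vartheta}-1)^2$. This gives the last row of Table~\ref{tab}.

\subsection{Growth rates in all unstable regions}

The chains have different signs and could cancel. To see that they never do, substitute
\begin{align}
u_1&=(T+1-\hat\sigma)F,&v_1&=-\rho^2F,\nonumber\\
u_2&=(\rho-1)^2G,&v_2&=-(T+1+\hat\sigma)G.
\end{align}
Since $\hat\sigma\rho=\rho(\rho-1)$, Eqs.~(\ref{lb}) and (\ref{lc}) hold identically. Put
\begin{equation}
U=(1-\zeta)(u_2-v_1)=\rho(F+\zeta^2G),
\end{equation}
and multiply Eqs.~(\ref{la}) and (\ref{ld}) by $1-\zeta$. The coefficients of $\zeta^\sigma$ obey
\begin{align}
(\omega^2-\sigma^2)F_\sigma&=A_\sigma,\nonumber\\
U_\sigma&=U_{\sigma-1}+F_\sigma+G_{\sigma-2},\label{rec}\\
{[T^2-(\sigma+1)^2]}G_\sigma&=B_\sigma,\nonumber
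\end{align}
where
\begin{align}
A_\sigma&=[T^2-(\sigma-2)^2]F_{\sigma-1}+U_{\sigma-1}+G_{\sigma-2},\nonumber\\
B_\sigma&=[(T+1)^2-(\sigma-1)^2]G_{\sigma-1}+U_\sigma.
\end{align}
If $e_-$ is in the full wire, the residual is $-A_\omega$ in Eq.~(\ref{la}), and $\kappa=|A_\omega|\sinh\beta$. If $e_-$ is in the empty wire, the residual is $B_{T-1}$ in Eq.~(\ref{ld}), and $\kappa=|B_{T-1}|$.

Suppose first that $e_+$ is in the empty wire. This covers the first and third rows of the table. The recursion starts with $G_{-T-1}=1$ and $G_{-T}=0$, so that $A_{1-T}=1$.

The factor $T^2-(\sigma-2)^2$ multiplies zero at $\sigma=1-T$, vanishes at $\sigma=2-T$, and is positive at all later steps. We need to solve for $F_\sigma$ only when $1-T\le\sigma<\omega$, and for $G_\sigma$ only when $1-T\le\sigma<T-1$. All other coefficients encountered are then positive. Thus no negative term ever enters, and the final $A_\omega$ or $B_{T-1}$ is at least 1.

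Suppose next that both states are in the full wire, so that $2\omega=j$ and $1/\varepsilon=j+\varepsilon$. Label the steps by $\sigma+\omega=0,1,\dots,j$. We start from $F_0=U_0=1$, which represents $e_+/\sinh\beta$, so $\kappa=|A_j|\sinh^2\beta$. The first step gives
\begin{equation}
G_0=\frac1{1-2\varepsilon},\qquad A_1=-2(j-1+\varepsilon).
\end{equation}
This settles $j=1$. For $j\ge2$ we have $\varepsilon<1/2$ and $F_1=A_1/(j-1)<0$. Then
\begin{align}
B_1&=G_0+U_1=\frac{2\varepsilon}{1-2\varepsilon}-\frac{2\varepsilon}{j-1}>0,\nonumber\\
A_2&=(1-\varepsilon)(j-1+\varepsilon)|F_1|+B_1>0.
\end{align}
This settles $j=2$. For $j\ge3$ it shows that $F_2$, $G_1$ and $U_2=F_2+B_1$ are positive. All later coefficients are positive, so $A_j>0$.

Hence $\kappa>0$ at every resonance. The values in Table~\ref{tab} follow from the first steps of Eq.~(\ref{rec}). The main rate $\lambda/\sqrt3$ agrees with Ref.~\cite{hp}. At order $\lambda^2$, however, there are three unstable regions rather than one, and the strongest is at $\sqrt2\,q_c$. At $2q_c$ the rate is $4\lambda^2/3$ rather than $\lambda^2/3$, because the mean value of $\Phi_2^2$ also contributes.

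\subsection{Effect of system size}

A wire is unstable if its lowest mode, with $T_1=2\pi^2/\ell^2$, falls in an unstable region. So far the required smallness of $\lambda$ depends on the resonance. We now show that unstable regions reach arbitrarily large $T$ at fixed $\lambda$.

Regard Eq.~(\ref{bdg}) as an eigenvalue problem for $T/\Omega$ on periodic functions. It is self-adjoint, has compact resolvent, and depends analytically on $\lambda$ through a bounded term. By Rellich's theorem~\cite{kato}, its eigenvalues form countably many branches that are analytic on $0\le\lambda<1/4$.

Exactly two branches start from each positive integer $T=m$. They are distinct at small $\lambda$, since $D_{-+}\ne0$ prevents $D$ from having a two dimensional kernel. Distinct analytic functions agree only at isolated points. Outside a countable set of $\lambda$, all these eigenvalues are therefore simple. Each has moved a distance bounded independently of $m$, so they tend to infinity with $m$.

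Let $T_*$ be one of them. Being simple, it continues to an analytic function $T(\sigma)$ of the Floquet exponent. This function is even, by the symmetry $(u_i,v_i)\to(v_i^*,u_i^*)$. It is not constant, since a given $T$ has only four exponents. Thus
\begin{equation}
T(\sigma)=T_*+c\,\sigma^{2s}+\dots,\qquad c\ne0.
\end{equation}
For real $T$ on one side of $T_*$, the small roots $\sigma$ of this equation are not real. So $T_*$ borders an unstable interval, which completes (I).

\section{Nonlinear Dynamics}\label{sec:nonlin}

We now return to Eq.~(\ref{gp}), and $H$ denotes its energy per atom. We write $X_P$ for the Hamiltonian vector field of a function $P$. All estimates involve only the energy norm, so it suffices to derive them for smooth solutions.

\subsection{Generic system sizes}

Number conservation lets us eliminate the zero mode of the full wire, as Faou, Gauckler and Lubich did for a single field~\cite{fgl}. We measure all phases relative to this mode and express its amplitude through the others.

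Let $a_k$ ($k\ne0$) be the Bogoliubov amplitudes of the full wire, let $b_k$ be the Fourier amplitudes of the empty wire, and write $z=(a,b)$. The quadratic energy at $\lambda=0$ is
\begin{equation}
H_2=\sum_{k\ne0}\omega_k|a_k|^2+\sum_k(T_k-1)|b_k|^2.
\label{h2}
\end{equation}
Up to cubic terms, the tunneling energy is
\begin{equation}
-2\lambda\,\mathrm{Re}\Big[b_0+\sum_{k\ne0}(a_k^*\cosh\beta_k-a_{-k}\sinh\beta_k)b_k\Big].
\label{tun}
\end{equation}
The shift $b_0\to b_0-\lambda$ removes the linear term. Apart from a constant, $H-H_2$ is then of degree at least three in $(z,z^*,\lambda)$.

Energy conservation alone does not confine the motion, because $H_2$ is indefinite. Choose $k_0$ so that $\omega_k\ge3$ for $|k|>k_0$, and let
\begin{equation}
\mathcal N=\sum_k|b_k|^2-\sum_{|k|>k_0}|a_k|^2.
\end{equation}
Then $H_2+2\mathcal N$ is bounded above and below by positive multiples of $\|z\|^2$. We will show that $\mathcal N$ is almost conserved.

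We first claim that there is a $\delta>0$ such that any monomial of degree at most $r+2$ with energy mismatch below $\delta$ conserves $\mathcal N$. Let the monomial create a net number $m_k$ of quanta in $a_{\pm k}$, and a net number $m$ in the empty wire. Since $\omega_k=k^2T_1+1-\varepsilon_k$, its mismatch is
\begin{equation}
M_1T_1+M_0-\sum_{k>0}m_k\varepsilon_k,
\label{mismatch}
\end{equation}
where $M_1$ is an integer and $M_0=\sum_km_k-m$. It changes $\mathcal N$ by $\sum_{k\le k_0}m_k-M_0$.

Suppose the claim fails along a sequence of monomials whose mismatch tends to zero. Then $M_1$ is bounded. Along a subsequence, $M_0$, $M_1$ and each $m_k$ are eventually constant. Because $\varepsilon_k\to0$, expression (\ref{mismatch}) vanishes for the limiting integers.

Now $\omega_k=k\sqrt{T_1(k^2T_1+2)}$, and the polynomials under these roots are squarefree and pairwise nonproportional. For transcendental $T_1$, the numbers $1,\omega_1,\omega_2,\dots$ are therefore linearly independent over $\mathbb Q(T_1)$. This forces all limiting $m_k$ to vanish, and then $M_0=0$. So $\mathcal N$ is eventually conserved along the subsequence, a contradiction.

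Next we remove all monomials of degree $3,\dots,r+2$ whose mismatch is at least $\delta$ in magnitude. This is a Birkhoff normal form in the energy space, of the kind used by Bernier and Gr\'ebert~\cite{bg}.

The procedure is well defined for the following reason. At each degree, $H-H_2$ conserves momentum and has uniformly bounded coefficients. Such polynomials have vector fields that are bounded in the energy norm, because sequences of finite norm form an algebra under convolution. The class is closed under Poisson brackets, since momentum conservation fixes the contracted index. It is also closed under division of the coefficients by numbers of magnitude at least $\delta$.

After $r$ Lie transformations, $z$ has changed by $O((\|z\|+\lambda)^2)$. The new Hamiltonian commutes with $\mathcal N$, except for a remainder whose vector field is $O((\|z\|+\lambda)^{r+2})$.

As long as $\|z\|=O(d)$, we thus have $\partial_\tau\mathcal N=O(d^{r+3})$. Since $H$ is conserved, $H_2+2\mathcal N$ changes by only $O(d^3)$ for $\tau\le d^{-r}$. It starts at $O(d^2)$, so by continuity $\|z\|=O(d)$ throughout. This is Eq.~(\ref{generic}).

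\subsection{Effective Hamiltonian for the resonant modes}

The main resonance occurs at $T_1=1/(4j^2)$ with integer $j$, where the preceding argument fails. Here we use the integrability of the decoupled wires, in the following form~\cite{gk,kst}.

For one wire there is a real analytic canonical diffeomorphism $\psi\mapsto(z_k)$ of the energy space, tangent at $\psi=0$ to the Fourier transform. In these coordinates the energy is an analytic function of the actions $|z_k|^2$, and the number is $\sum_k|z_k|^2$. The frequencies minus $T_k$ form a bounded sequence that depends analytically on $\psi$.

Translations preserve the actions, so the momentum is also a function of them. Its derivatives must be multiples of $2\pi/\ell$, and by continuity they equal $q_k$. In particular, a uniform field has only $z_0\ne0$.

From now on $a_k$ and $b_k$ denote these coordinates for the two wires, with the zero mode of the full wire eliminated as before. They diagonalize $H_2$ and the momentum, so with a suitable choice of phases they agree with the previous amplitudes to linear order. At $\lambda=0$ the energy is exactly $1/2+H_2+H_4$. Here $H_4$ depends only on the actions, starts at second order in them, and satisfies $\|X_{H_4}\|\le C\|z\|^3$.

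Let $j>0$ label the mode with the smallest $|\Delta|$, where $\Delta=\omega_j+T_j-1$. We shift $b_0$ and remove all quadratic terms of Eq.~(\ref{tun}) except $a_{\mp j}b_{\pm j}$. This requires a linear canonical map $1+O(\lambda)$, since the denominators $\omega_k-T_k+1$ and $\omega_k+T_k-1$ (the latter for $|k|\ne j$) stay away from zero for $\ell_a\le\ell\le\ell_b$. Up to a constant, the result is
\begin{align}
H&=H_0+H_{\rm res}+R,\nonumber\\
H_0&=H_2-\Delta(f_++f_-),\nonumber\\
H_{\rm res}&=\Delta(f_++f_-)+H_4\nonumber\\
&\quad+\gamma(a_{-j}b_j+a_jb_{-j}+\mathrm{c.c.}),
\label{split}
\end{align}
where $f_\pm=|b_{\pm j}|^2$ and $\gamma=\lambda\sinh\beta_j$. The remainder collects the cubic tunneling terms and the changes caused by the two transformations. It satisfies
\begin{equation}
\|X_R\|\le C\lambda(\|z\|+\lambda)^2.
\label{rem}
\end{equation}

The functions $H_0$ and $H_{\rm res}$ commute. Both conserve $|a_{\mp j}|^2-f_\pm$ and the actions of all modes with $|k|\ne j$. We call these conserved quantities the spectators.

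We need the quadratic part $Q(f_+,f_-)$ of $H_4$ at $\Delta=0$, with the spectators set to zero. Describe the full wire by its density $1+\varrho$ and velocity $w$. The anharmonic energy density is
\begin{equation}
\varrho\,(w^2/2-\varrho_x^2/8)+\varrho^2\varrho_x^2/8+\dots
\label{anh}
\end{equation}
Two linear waves with actions $I_\pm$ have
\begin{equation}
\varrho=\sum_\pm\mathcal A_\pm\cos\varphi_\pm,\quad w=\frac\omega q\sum_\pm\pm\mathcal A_\pm\cos\varphi_\pm,
\end{equation}
with $\varphi_\pm=\pm qx-\omega\tau$ and $\mathcal A_\pm^2=4TI_\pm/\omega$. They drive second harmonics through
\begin{equation}
\varrho_\tau+(w+P_1)_x=0,\quad w_\tau+(\varrho-\tfrac14\varrho_{xx}+P_2)_x=0,
\end{equation}
where $P_1=\varrho w$ and $P_2=w^2/2-\varrho_x^2/8+(\varrho^2)_{xx}/8$.

A source with wave number $2q$ and velocity $V$ produces $\delta\varrho=-(P_2+VP_1)/(1+q^2-V^2)$ and $\delta w=V\delta\varrho-P_1$. The resulting second order energy shift is $\langle P_2\delta\varrho+P_1\delta w\rangle/2$.

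For the harmonics $\cos2\varphi_\pm$ we have $V=\pm\omega/q$, and the amplitudes are $P_1=V\mathcal A_\pm^2/2$ and $P_2=(2-q^2)\mathcal A_\pm^2/8$. For $\cos(\varphi_+-\varphi_-)$ we have $V=P_1=0$ and $P_2=-(1+q^2)\mathcal A_+\mathcal A_-/2$. The quartic term in Eq.~(\ref{anh}) averages to $q^2(\mathcal A_+^4+\mathcal A_-^4+4\mathcal A_+^2\mathcal A_-^2)/64$. The total shift is
\begin{equation}
-\frac{3+q^2}{16q^2}(\mathcal A_+^4+\mathcal A_-^4)-\frac{\mathcal A_+^2\mathcal A_-^2}{16}.
\end{equation}
At resonance $q^2=1/2$, $T/\omega=1/3$ and $I_\pm=f_\mp$, so this equals $-\tfrac79(f_+^2+f_-^2)-\tfrac19f_+f_-$.

The full wire also loses the density $f_++f_-$. Its ground state energy is $\rho_1^2/2$, and $\partial\omega/\partial\rho_1=T/\omega$, so this loss adds $(\tfrac12-\tfrac13)(f_++f_-)^2$. Interactions in the empty wire add $\tfrac12(f_+^2+f_-^2)+2f_+f_-$. The sum of the three contributions is
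\begin{equation}
Q=\tfrac19\left(20f_+f_--f_+^2-f_-^2\right).
\label{Q}
\end{equation}

\subsection{Dynamics of the resonant modes}

For $\Delta$ and $f_\pm$ of order $\lambda$, and vanishing spectators, Eq.~(\ref{split}) reduces at leading order to
\begin{equation}
H_{\rm res}\simeq Q+\sum_\pm f_\pm(\Delta+2\gamma\cos\theta_\pm).
\label{eff}
\end{equation}
Here $\gamma=\lambda/\sqrt3$, and the angles $\theta_\pm=-\arg(a_{\mp j}b_{\pm j})$ are conjugate to $f_\pm$. By Eq.~(\ref{rem}) and Gronwall's inequality, Eq.~(\ref{eff}) describes the full dynamics with relative error $O(\lambda^{1/2})$ over any bounded interval of $\lambda\tau$. Its coefficients do not depend on $j$.

Two kinds of orbit can be found in closed form. On symmetric orbits ($f_+=f_-$, $\theta_+=\theta_-$) we have $Q=\alpha f^2$ with $\alpha=1/2$. On one-sided orbits ($f_-=0$) the same holds with $\alpha=-1/9$. At the energy of the initial state, $H_{\rm res}=0$, both obey
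\begin{equation}
(\partial_\tau f)^2=f^2\left[4\gamma^2-(\Delta+\alpha f)^2\right].
\end{equation}
For $\Gamma^2=4\gamma^2-\Delta^2>0$ the solution is a pulse,
\begin{equation}
f(\tau)=\frac{\Gamma^2}{2\gamma|\alpha|\cosh\Gamma(\tau-\tau_0)+\alpha\Delta}.
\label{pulse}
\end{equation}
At $\Delta=0$ the symmetric pulse peaks at $f_\pm=2\lambda/\sqrt3$, and the one-sided pulse at $f_+=6\sqrt3\,\lambda$. In particular, the factor $\lambda$ in Eq.~(\ref{main}) cannot be improved.

\subsection{Survival of the imbalance}

If $Q$ were positive, conservation of $H_{\rm res}$ would limit $f$ on every orbit. However, $Q$ vanishes on the two rays
\begin{equation}
f_+/f_-=10\pm3\sqrt{11},
\label{rays}
\end{equation}
so the energy allows atoms to escape along them. What blocks the escape is that these slopes are irrational. Conditions of this kind go back to Glimm and Nekhoroshev~\cite{glimm,nekh}.

We will show that for each $r$ there is a $c>0$ with the following property. If $\lambda/c\le E\le c$, then $f<E$ as long as
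\begin{equation}
\lambda\tau\le c\,\min\{E^{-1/2},(E/\lambda)^r\}.
\label{barrier}
\end{equation}

Assume that $f\le E$ up to such a time $\tau$. Energy conservation and Eq.~(\ref{h2}) give $\|z\|^2\le C(f+\lambda+\|z\|^4)$. By continuity, $\|z\|^2\le CE$. Hence $\|X_R\|\le C\lambda E$ and $\|X_{H_{\rm res}}\|\le C(|\Delta|+E)E^{1/2}$.

Let $W$ be the sum of the absolute values of the spectators, with weights $1+T_k$. Only $R$ changes $W$ and $H_{\rm res}$. Initially $\|z\|^2=O(\lambda)$, so integration in time gives
\begin{gather}
W\le C\chi E,\qquad|f-f_+-f_-|\le C\chi E,\nonumber\\
|H_{\rm res}|\le C\chi E\,(|\Delta|+E),
\label{drift}
\end{gather}
where $\chi=\lambda\tau E^{1/2}+\lambda/E+E\le3c$. We distinguish three ranges of the detuning.

First let $|\Delta|\ge C_1E$, with $C_1$ large. Since $H_{\rm res}=\Delta(f_++f_-)+O(E^2)$, Eq.~(\ref{drift}) gives $f\le C(\chi+1/C_1)E<E$.

Next let $|\Delta|\le c_1E$, with $c_1$ small. Suppose that $f$ reaches $E$, and consider the last interval in which it rises from $E/2$ to $E$. In terms of $y_\pm=f_\pm/E$, Eq.~(\ref{drift}) implies
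\begin{equation}
|Q(y_+,y_-)|\le C(\chi+c_1).
\end{equation}
So $(y_+,y_-)$ stays close to the segment $1/2\le y_++y_-\le1$ of one of the rays (\ref{rays}). In particular, neither $y_+$ nor $y_-$ approaches zero. In this neighborhood
\begin{equation}
\frac{H_{\rm res}}{E^2}=h_0(y_\pm)+\frac\lambda E\,h_1(y_\pm,\theta_\pm),
\end{equation}
where $h_0=Q+O(\chi+c_1)$ and $h_1$ is linear in $\cos\theta_\pm$. Both functions are analytic, with uniform bounds, in $y_\pm$ and in the spectators divided by $E$.

On the ray, $\nabla Q$ is nonzero, and by Euler's identity it is orthogonal to $(y_+,y_-)$. The ratio of its components is therefore irrational. For small enough $c$ and $c_1$, it follows that $\mathbf m\cdot\nabla h_0$ stays away from zero for all integer vectors with $0<|m_+|+|m_-|\le r$.

These are the only denominators that occur in the first $r$ orders of canonical perturbation theory in $\lambda/E$. The sum of the two perturbed actions is thus a smooth function
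\begin{equation}
Y=y_++y_-+O(\lambda/E)
\end{equation}
of $y_\pm$, $\theta_\pm$ and the scaled spectators. It commutes with $H_0$, and under $H_{\rm res}$ it changes at a rate $O(E(\lambda/E)^{r+1})$. The remainder $R$ changes each of its arguments at a rate $O(\lambda E^{1/2})$. Altogether,
\begin{equation}
|\partial_\tau Y|\le C\lambda\left[(\lambda/E)^r+E^{1/2}\right].
\end{equation}
Within the time (\ref{barrier}), $Y$ changes by $O(c)$. But the rise of $f$ requires it to change by $1/2-O(c)$. This is impossible for small $c$.

Finally, if $c_1E<|\Delta|<C_1E$, we apply the first case to the lower level $c_1E/C_1$, reducing $c$ if necessary.

This establishes Eq.~(\ref{barrier}). Now take $r\ge1/\eta$ and $E=C\lambda(1+\lambda\tau)^\eta$ with $C$ large. For $\tau\le\lambda^{-3/2+\eta}$ and small $\lambda$ all the conditions are met, and Eq.~(\ref{main}) follows.

\section{Discussion}\label{sec:disc}

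We have found that linear instability and decay of MQST are different phenomena. Instability is more widespread than the two-resonance picture suggests, and it has no minimum length. Decay is much slower than that picture suggests. At any fixed length, the fraction of atoms that leave the full wire within a time of order $1/J$ vanishes as $\lambda\to0$.

The results are consistent with the simulations of Ref.~\cite{hp}. For $\lambda=0.075$ and $0.05$, the symmetric pulse puts $8.7\%$ and $5.8\%$ of the atoms in each resonant mode. The reported peaks are about $8\%$ and $4\%$. This compares scales only, since we have not averaged Eq.~(\ref{eff}) over the initial noise. The large difference between the two pulses also suggests strong run-to-run fluctuations in the populations at $\pm q_c$.

Thermalization was observed in that work for $j=10$ and $\lambda=0.05$. There the detunings of neighboring modes differ by about $4/(3j)\approx0.13$, while the nonlinear shift at the top of the symmetric pulse is $4\gamma\approx0.12$. It is plausible that neighboring modes are pulled into resonance. Equation~(\ref{main}) implies that the same wire remains self-trapped well beyond $1/J$ once the tunneling and the noise are weak enough.

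Our bounds have three limitations. Their constants depend on the range of lengths, so they do not cover the thermodynamic limit. They concern the classical field dynamics that underlies TWA, and we have not proved them for the exact many-body evolution. Finally, they are lower bounds on the lifetime. The exponent $3/2$ comes from estimating the cubic terms in $R$ by their size, and the true lifetime at resonance may be longer.

\begin{thebibliography}{99}

\bibitem{raghavan} S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A \textbf{59}, 620 (1999).

\bibitem{albiez} M. Albiez \emph{et al.}, Phys. Rev. Lett. \textbf{95}, 010402 (2005).

\bibitem{hp} R. Hipolito and A. Polkovnikov, Phys. Rev. A \textbf{81}, 013621 (2010); arXiv:0910.4977.

\bibitem{bouchoule} I. Bouchoule, Eur. Phys. J. D \textbf{35}, 147 (2005).

\bibitem{bdd} N. R. Bernier, E. G. Dalla Torre, and E. Demler, Phys. Rev. Lett. \textbf{113}, 065303 (2014).

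\bibitem{nicolau} E. Nicolau, J. Mompart, B. Juli\'a-D\'iaz, and V. Ahufinger, arXiv:2001.04394.

\bibitem{batini} L. Batini, S. Erne, J. Schmiedmayer, and J. Berges, arXiv:2410.10543.

\bibitem{bardin} A. Bardin, A. Minguzzi, and L. Salasnich, arXiv:2602.22857.

\bibitem{levy} D. M. Levy and J. B. Keller, Comm. Pure Appl. Math. \textbf{16}, 469 (1963).

\bibitem{gasymov} M. G. Gasymov, Funct. Anal. Appl. \textbf{14}, 11 (1980).

\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~VII, Theorem 3.9.

\bibitem{fgl} E. Faou, L. Gauckler, and C. Lubich, Comm. Partial Differential Equations \textbf{38}, 1123 (2013); arXiv:1109.2407.

\bibitem{bg} J. Bernier and B. Gr\'ebert, arXiv:2102.09852.

\bibitem{gk} B. Gr\'ebert and T. Kappeler, \emph{The Defocusing NLS Equation and Its Normal Form} (European Mathematical Society, 2014).

\bibitem{kst} T. Kappeler, B. Schaad, and P. Topalov, arXiv:1505.07394, Theorem 2.1 and Corollary 2.5. See also M. Berti, T. Kappeler, and R. Montalto, arXiv:1603.09252, Theorem 3.1.

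\bibitem{glimm} J. Glimm, Comm. Pure Appl. Math. \textbf{17}, 509 (1964).

\bibitem{nekh} N. N. Nekhoroshev, Russ. Math. Surv. \textbf{32}(6), 1 (1977).

\end{thebibliography}

\end{document}
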